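# Schur positivity of spiders with four, five and more legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Schur-positive spiders with four or five legs, with at most finitely many exceptions. The answer is a parity condition together with one linear inequality, and this criterion fails infinitely often for every larger number of legs. For any number of legs, we classify the Schur-positive spiders with one dominant leg. We also prove that every negative Schur coefficient of a spider is indexed by a partition with a bounded number of boxes outside its first two rows, where the bound depends only on the number of legs. The same method shows that every tree is a subtree of a Schur-positive tree.

## 1. Introduction

The chromatic symmetric function of a graph $\Gamma$ is $X_\Gamma=\sum_\kappa\prod_v x_{\kappa(v)}$, summed over proper colourings [S95]. The graph is *Schur positive* if all Schur coefficients of $X_\Gamma$ are nonnegative. The *spider* $S(a_1,\dots,a_d)$ consists of $d$ paths, its legs, which have $a_1,\dots,a_d\ge1$ edges and share one endpoint.

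**Previous results.** A spider with at least three odd legs is not Schur positive [WW20]. Thibon and Wang [TW] proved that $S(a,2,1)$ and $S(a,4,1)$ are Schur positive for all $a$. D. Wang and W. Wang proved the same for $S(a,b,2)$ [WW26a], and then settled the three-legged case [WW26b]. They showed that a three-legged spider is Schur positive if and only if it has at most one odd leg, or it has odd legs $b,c$ and an even leg $a\le5b+5c+2$.

For more legs, the general results we know of are obstructions. For example, no tree with twenty vertices and a vertex of degree ten is Schur positive [RS].

**New results.** Let $A$ and $B$ be the total lengths of the even legs and of the odd legs of a $d$-legged spider. Consider the condition

> $(\ast)$ at most one leg is odd, or exactly two legs are odd and $A\le 5B+2^{d-1}+2d-8$.

For $d=3$ this is the condition of [WW26b]. For $d=4$ and $d=5$ the inequality reads $A\le5B+8$ and $A\le 5B+18$, respectively.

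**Theorem A.** Every Schur-positive spider satisfies $(\ast)$. There is an $n_0$ such that a spider with four or five legs and at least $n_0$ vertices is Schur positive if and only if it satisfies $(\ast)$.

**Theorem B (five is sharp).** For every $d\ge6$, infinitely many $d$-legged spiders satisfy $(\ast)$ but are not Schur positive. For all sufficiently large $d$, infinitely many of these have only even legs.

**Theorem C.** For every $d$ there is a $K_d$ such that $[s_\lambda]X_S\ge0$ for every $d$-legged spider $S$ and every $\lambda$ with $\lambda_3+\lambda_4+\cdots\ge K_d$.

**Theorem D.**

1. For every $d\ge3$ there is a $C_d$ with the following property. If $a_1\ge C_d(a_2+\dots+a_d)$, then $S(a_1,\dots,a_d)$ is Schur positive if and only if at most one of $a_2,\dots,a_d$ is odd.
2. Let $H$ be a connected bipartite graph with a perfect matching. Attaching any sufficiently long pendant path at any vertex of $H$ gives a Schur-positive graph.

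The two families of [TW] arise in part 2 from the paths $H=P_4$ and $H=P_6$. Adding a leaf at each vertex of a tree creates a perfect matching, so part 2 shows that **every tree is a subtree of a Schur-positive tree**. In contrast, $e$-positive trees have maximum degree at most four [Z, T].

The constants come from a compactness argument and are not explicit. In particular, we do not decide whether Theorem A has any exceptions below $n_0$. No proof uses a computer.

Sections 2–5 prove Theorem C by means of a Pólya-type theorem for multiplication by powers of $e_2$. Sections 6–8 treat the boundedly many coefficients that remain.

## 2. Preliminaries

Symmetric functions have real coefficients. Write $f\preceq g$ if $g-f$ is Schur positive. This order is preserved under multiplication by Schur-positive functions. The *support* of $f$ is the set of $\lambda$ with $[s_\lambda]f\ne0$. Partitions are ordered by dominance, and
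$$r(\lambda)=\lambda_3+\lambda_4+\cdots.$$
We use the following standard facts [M, Ch. I].

* **(S1)** The support of $e_\mu$ is $\{\lambda:\lambda\le\mu'\}$, and its nonzero coefficients are positive integers. If $\mu\ge\nu$, then $e_\mu\preceq e_\nu$.
* **(S2)** If $s_\nu$ occurs in $s_\lambda s_\kappa$, then $\lambda\subseteq\nu$ and $\nu\le\lambda+\kappa$. Hence $r(\lambda)+r(\kappa)\le r(\nu)\le r(\lambda)+|\kappa|$.
* **(S3)** If the vertices of $\Gamma$ can be partitioned into cliques of sizes $\mu_1,\mu_2,\dots$, then the support of $X_\Gamma$ lies in that of $e_\mu$. Indeed, every monomial of $X_\Gamma$ occurs in $e_\mu$, and $m_\lambda$ is a combination of the $s_\nu$ with $\nu\le\lambda$.

Let $\tau_k$ be the linear map that keeps the terms $s_\lambda$ with $r(\lambda)<k$ and deletes the others. Put $\pi=\tau_1$.

For $j,m\ge0$, let $V_{j,m}$ be the span of the $s_\lambda$ with $|\lambda|=j+2m$ and $\lambda_1\le j+m$. It is also the span of the $e_\mu$ of degree $j+2m$ with at most $j+m$ parts. In particular $V_{0,m'}V_{j,m}\subseteq V_{j,m+m'}$. By (S1), each Schur function in $V_{j,m}$ satisfies
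$$0\preceq s_\lambda\preceq e_1^je_2^m. \tag{1}$$

### Shapes close to two rows

Put $\hat g=g(q,q^{-1})$. Let $\chi_i=q^i+q^{i-2}+\dots+q^{-i}$ and $\chi=\chi_1$. Then $\hat s_{(\lambda_1,\lambda_2)}=\chi_{\lambda_1-\lambda_2}$, and $\chi\chi_i=\chi_{i+1}+\chi_{i-1}$ with $\chi_{-1}=0$. We write $[\chi_i]$ for coefficients in the basis $(\chi_i)$. We write $\dim\rho$ for the number of standard tableaux of shape $\rho$.

Suppose that $g$ is homogeneous and supported on two-row shapes with second row at least $k$. Let $\lambda=(\lambda_1,\lambda_2,\rho)$ have size $\deg g+2l$, with $|\rho|\le k$. In Pieri's rule the first two rows then grow independently of the others. Therefore
$$[s_\lambda]\,ge_2^l=[\chi_{\lambda_1-\lambda_2}\,s_\rho(y)]\ \hat g\cdot\bigl(1+\chi e_1(y)+e_2(y)\bigr)^l. \tag{2}$$

**Lemma 1.** Fix $b=e_1^je_2^m$ and $R$. There are $c,C>0$ such that
$$c(N+1)^{r(\lambda)}\le[s_\lambda]\,be_2^N\le C(N+1)^{r(\lambda)}$$
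for all $N\ge0$ and all $\lambda$ in the support of $be_2^N$ with $r(\lambda)\le R$.

*Proof.* Put $r=r(\lambda)$. Of the $N$ vertical strips added in Pieri's rule, at most $r$ meet a row other than the first two. Each of these has boundedly many possible sets of rows. This gives the upper bound.

For the lower bound we may assume $N\ge2R$. The support condition gives $\lambda_1-\lambda_2\le j+r$, and the two sides have equal parity. So $\chi_{\lambda_1-\lambda_2}$ occurs in $\chi^{j+r}$. Applying (2) to $g=\pi(be_2^R)$ shows that the coefficient is at least $\binom{N-R}{r}$. ∎

### Nonnegative functions

Given finite lists $\alpha,\beta$ of nonnegative reals, let $f\mapsto f(\alpha|\beta)$ be the ring homomorphism defined by
$$\sum_k e_k(\alpha|\beta)z^k=\prod_i(1+\alpha_iz)\Big/\prod_i(1-\beta_iz).$$
Call $f$ *nonnegative* if $f(\alpha|\beta)\ge0$ for all $\alpha,\beta$.

**Lemma 2.** Every $X_\Gamma$ is nonnegative. If $\Gamma$ is bipartite with classes of sizes $m+j$ and $m$, then $X_\Gamma-2^{-m-j}e_1^je_2^m$ is nonnegative.

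*Proof.* We have
$$X_\Gamma(x,y)=\sum_{U\subseteq V(\Gamma)}X_{\Gamma-U}(x)\,X_{\Gamma[U]}(y). \tag{3}$$
At a single parameter $\beta_1$, the function $X_\Gamma$ equals $(-\beta_1)^{|V(\Gamma)|}$ times the chromatic polynomial at $-1$. This is $\beta_1^{|V(\Gamma)|}$ times the number of acyclic orientations [S73].

Thus $X_\Gamma(\alpha|\beta)$ is a sum over the colourings by the symbols $\alpha_i,\beta_i$ in which every $\alpha$-class is independent. Each such colouring contributes at least the product of its colours. This proves the first claim.

Split the $\alpha_i$ into two groups with sums $u\ge v$ such that $uv\ge e_2(\alpha)/2$. This is possible because a random split achieves equality on average. Put $w=\sum\beta_i$. Colour the larger class with the first group and the $\beta_i$, and the smaller class with the second group and the $\beta_i$. This gives
$$X_\Gamma(\alpha|\beta)\ge(u+w)^{m+j}(v+w)^m.$$
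Finally, $e_1(\alpha|\beta)\le2(u+w)$ and $e_2(\alpha|\beta)\le2uv+(u+v)w+w^2\le2(u+w)(v+w)$. ∎

We also need the theorem of Aissen–Schoenberg–Whitney and Edrei [ASW, E]. Let $(\gamma_k)$ be a nonzero sequence with $\gamma_k=0$ for $k<0$, and suppose that all minors of the Toeplitz matrix $(\gamma_{l-i})_{i,l\in\mathbb Z}$ are nonnegative. Then
$$\sum\gamma_kz^k=Cz^ue^{cz}\prod_i\frac{1+\alpha_iz}{1-\beta_iz},$$
where $C>0$, $u$ is a nonnegative integer, $c\ge0$, and $\alpha,\beta$ are nonnegative summable sequences. Since $z=\lim(1+Mz)/M$ and $e^{cz}=\lim(1+cz/M)^M$, it follows that
$$(\gamma_k)\text{ is a termwise limit of positive multiples of sequences }(e_k(\alpha|\beta))_k. \tag{4}$$

## 3. Multiplication by powers of $e_2$

**Proposition 3.** Let $f\in V_{j,m}$ be nonnegative, let $b=e_1^je_2^m$, and let $\varepsilon>0$. There is a $K$ such that $[s_\lambda](f+\varepsilon b)e_2^N\ge0$ for all $N\ge0$ and all $\lambda$ with $r(\lambda)\ge K$.

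*Proof.* Put $F=f+\varepsilon b/2$. By (1), we can choose $C$ with $-Cb\preceq F\preceq Cb$. Write $g_N=\pi(ge_2^N)$.

Call a linear functional $\varphi$ on $\bigoplus_{m'}V_{j,m'}$ *positive* if it is nonnegative on Schur functions and satisfies $\varphi(e_2g)=\varphi(g)$. Call it a *state* if, in addition, $\varphi(e_1^j)=1$. By (1), the states form a compact convex set under pointwise convergence, and every nonzero positive functional is a multiple of a state.

**Step 1. Every positive functional satisfies**
$$\varphi(F)\ge-C\varphi(b_N)\qquad\text{for all }N. \tag{5}$$

By the Krein–Milman theorem we may assume that $\varphi$ is an extreme state. We follow the argument of the Kerov–Vershik ring theorem (see [BO]).

For $s_\kappa\in V_{0,l}$, the identity
$$\varphi(g)=\varphi(s_\kappa g)+\varphi\bigl((e_2^l-s_\kappa)g\bigr)$$
writes $\varphi$ as a sum of two positive functionals. Both are therefore proportional to $\varphi$. Hence $\varphi(hg)=\psi(h)\varphi(g)$ for all $h$ in the ring $\bigoplus_lV_{0,l}$, where $\psi(h)=\varphi(he_1^j)$. The map $\psi$ is a ring homomorphism and is nonnegative on Schur functions. Put $\theta=\psi(e_1e_3)$.

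*Suppose that $\theta=0$.* If $s_\lambda\in V_{j,l}$ and $r(\lambda)>0$, then (S1) and (S2) show that $s_\lambda e_2^2$ is $\preceq$ a multiple of $e_1e_3\cdot e_1^je_2^l$. So $\varphi(s_\lambda)=0$. Consequently $\varphi(F)=\varphi(F_N)\ge-C\varphi(b_N)$.

*Suppose that $\theta>0$.* Define
$$\gamma_0=\psi(e_3^2)/\theta^2,\qquad \gamma_1=1,\qquad \gamma_k=\psi(e_1^{k-2}e_k)\quad(k\ge2).$$
Let $e_\mu\in V_{j,l}$. Pad $\mu$ with $z$ zeros so that it has exactly $j+l$ entries. Counting factors $e_1$ gives
$$e_\mu\,(e_1e_3)^{2z}=e_1^j\,(e_3^2)^z\prod_{\mu_i\ge2}e_1^{\mu_i-2}e_{\mu_i}.$$
Thus $\varphi(e_\mu)=\prod_{i=1}^{j+l}\gamma_{\mu_i}$. In other words, write $g\in V_{j,l}$ as a form of degree $j+l$ in $e_0,e_1,\dots$. Then $\varphi(g)$ is obtained by the substitution $e_k\mapsto\gamma_k$. The same argument applies to $\psi$ on $V_{0,l}$.

A nonzero $L\times L$ minor $g$ of the Toeplitz matrix of $(e_k)$ is a skew Schur function. Let $D$ be its degree as a symmetric function. The corresponding minor for $(\gamma_k)$ equals
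$$\psi(ge_1^{D-2L})\ \text{ if }D\ge2L,\qquad \theta^{D-2L}\,\psi(ge_3^{2L-D})\ \text{ if }D<2L.$$
Both are nonnegative. By (4), $\varphi(F)$ is a limit of positive multiples of values $F(\alpha|\beta)$. So $\varphi(F)\ge0$, and (5) is proved.

**Step 2. For all large $r$, we have $[\chi_i]\chi^r\hat F>0$ whenever $\chi_i$ occurs in $\chi^{r+j}$.**

Write $\hat F=\sum_{0\le l\le j/2}c_l\chi^{j-2l}$. Evaluating $F$ at the two variables $y,1-y$ shows that
$$\sum_lc_l\bigl(y(1-y)\bigr)^l\ge\varepsilon/2\qquad(0\le y\le1).$$
Put $n=r+j$, $u=(n-i)/2$ and $v=n+1-u$. Then $[\chi_i]\chi^n=(i+1)\,n!/(u!\,v!)$. In terms of falling factorials, and with $y=u/n$,
$$\frac{[\chi_i]\chi^{n-2l}}{[\chi_i]\chi^n}=\frac{(u)_l(v)_l}{(n)_{2l}}=\bigl(y(1-y)\bigr)^l+O(1/n),$$
uniformly in $i$. This proves Step 2.

**Step 3. Conclusion.** Suppose that the proposition fails along shapes $\lambda$ with $r(\lambda)\to\infty$. Consider the functionals
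$$g\longmapsto[s_\lambda]\,ge_2^{\bullet}\,\big/\,[s_\lambda]\,e_1^je_2^{\bullet},$$
where each exponent is chosen to give degree $|\lambda|$. By (1), the denominators are positive and a subsequence converges to a state $\varphi$. This state has $\varphi(F)\le-\varepsilon/2$.

For Schur-positive $g$ we have $0\preceq g_{N+1}\preceq e_2g_N$, so $\varphi(g_N)$ is nonincreasing. Hence $\varphi^\infty(g)=\lim_N\varphi(g_N)$ exists for every $g$, and $\varphi-\varphi^\infty$ is a positive functional. Moreover
$$(\varphi-\varphi^\infty)(b_N)=\varphi(b_N)-\varphi^\infty(b)\to0.$$
By (5), $\varphi(F)\ge\varphi^\infty(F)$. We obtain a contradiction by showing that $\varphi^\infty(F)\ge0$.

Choose $k$ so that Step 2 applies to $r=k-2$ and $r=k-1$. For $N\ge k$ put $h_l=\tau_k(F_Ne_2^l)$. Let $\nu=(\nu_1,\nu_2,\rho)$ with $|\rho|=r\in\{k-2,k-1\}$. By (2), the coefficient $[s_\nu]h_l$ vanishes if $\nu_1-\nu_2>j+r$. Otherwise it equals
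$$\binom lr\dim\rho\cdot[\chi_{\nu_1-\nu_2}]\chi^r\hat F+O(l^{r-1}),$$
with an error independent of $N$. All these coefficients are therefore nonnegative for $l\ge l_0$, where $l_0$ does not depend on $N$.

By (S2), only these coefficients contribute to $e_2h_l-h_{l+1}=(1-\tau_k)(e_2h_l)$. Thus $e_2h_l\succeq h_{l+1}$ for $l\ge l_0$, and so $h_{l_0}e_2^{l-l_0}\succeq h_l$. It follows that $h_{l_0}e_2^{l-l_0}$ has nonnegative coefficients at all shapes with $r\ge k$. The construction of $\varphi$ now gives $\varphi(h_{l_0})\ge0$.

Finally,
$$F_Ne_2^{l_0}-h_{l_0}\succeq-C(1-\tau_k)(b_Ne_2^{l_0})\succeq-C\,(b_Ne_2^{l_0}-b_{N+l_0}).$$
Hence $\varphi(F_N)\ge-C\bigl(\varphi(b_N)-\varphi(b_{N+l_0})\bigr)$. The right side tends to $0$, so $\varphi^\infty(F)\ge0$. ∎

## 4. From powers of $e_2$ to paths

Define $G_a$ by
$$\sum_aG_az^a=\Bigl(1-\sum_{k\ge2}(k-1)e_kz^k\Bigr)^{-1},$$
with $G_a=0$ for $a<0$. These are the functions $A_a$ of [TW]. Explicitly, $G_a=\sum_Iw(I)e_I$, where $I$ runs over the compositions of $a$ with all parts at least $2$, and $w(I)=\prod_i(I_i-1)$.

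Setting every $e_k=1$ turns the series into $1+z^2/(1-2z)$. So the weights $w(I)$ sum to $2^{a-2}$ for $a\ge2$, as observed in [TW]. Concatenation of compositions and (S1) now give
$$G_kG_l\preceq G_{k+l},\qquad e_k\preceq2^{2-k}G_k\quad(k\ne1). \tag{6}$$

**Proposition 4.** Let $f,b,\varepsilon$ be as in Proposition 3, and let $d\ge1$. There is a $K'$ such that
$$[s_\lambda]\,(f+\varepsilon b)\,G_{a_1}\cdots G_{a_d}\ge0$$
for all $a_1,\dots,a_d$ and all $\lambda$ with $r(\lambda)\ge K'$.

*Proof.* By Proposition 3 there are $K$ and $C$ such that, with $\tau=\tau_K$,
$$(f+\varepsilon b/2)\,e_2^N\succeq-C\,\tau(be_2^N)\qquad\text{for all }N. \tag{7}$$
Group the compositions of $a$ by their subsequence $\sigma=(\sigma_1,\dots,\sigma_\ell)$ of parts larger than $2$. With $N=(a-|\sigma|)/2$, this gives
$$G_a=\sum_\sigma w(\sigma)\binom{N+\ell}{\ell}e_2^Ne_\sigma.$$
Put $T_\sigma=w(\sigma)\binom{N+\ell}\ell\tau(be_2^N)\,e_\sigma$.

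*Claim.* For every $\eta>0$ there is an $L$ such that $\sum_{|\sigma|>L}T_\sigma\preceq\eta\,bG_a$ for all $a$.

The claim implies the proposition, as follows. Expand $G=\prod G_{a_i}$ over tuples $(\sigma^1,\dots,\sigma^d)$, and apply (7) to each term with $N=\sum N_i$. By (S2), the error terms in which every $|\sigma^i|\le L$ vanish at shapes with $r\ge K+dL$.

If $|\sigma^i|>L$, use $\tau(be_2^N)\preceq\tau(be_2^{N_i})e_2^{N-N_i}$. The claim then bounds the sum of all remaining error terms by $Cd\eta\,bG$. Take $\eta=\varepsilon/(2Cd)$.

We prove the claim with two estimates.

*(a) A large part.* Fix $i\ge1$ and $k\ge5$. In a composition with $\sigma_i=k$, replace that part by $3$ followed by any composition of $k-3$ with parts at least $2$. This operation is injective, and $2e_3G_{k-3}\succeq2^{k-4}e_k$. Since $\tau(be_2^N)\preceq be_2^N$, we get
$$\sum_{\sigma:\ \sigma_i=k}T_\sigma\preceq(k-1)2^{4-k}\,bG_a.$$

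*(b) Many parts.* Fix $L_1$, and suppose that $\ell\ge\ell_0\ge2$ and $\sigma_1,\sigma_2\le L_1$. Delete the first even entry among $\sigma_1,\sigma_2$, or delete both if both are odd. Call the result $\sigma'$, and let $\ell'\ge\ell-2$ be its length.

We have $e_\sigma=he_{\sigma'}$, where $h$ has degree $2s$ with $2\le s\le L_1$. Also $h\preceq e_2^s$, and every shape in the support of $h$ has $r\ge2$. We assert that
$$\tau(be_2^N)\,h\preceq C_1(N+1)^{-2}\,be_2^{N+s},$$
where $C_1$ depends only on $b,K,L_1$. Indeed, a shape $\nu$ occurring on the left lies in the support of $be_2^{N+s}$ and has $r(\nu)<K+2s$. It arises, with bounded multiplicities, from boundedly many shapes in $be_2^N$. Each of these has $r\le r(\nu)-2$ by (S2). The assertion therefore follows from Lemma 1.

Furthermore, $w(\sigma)\le L_1^2w(\sigma')$, and
$$\binom{N+\ell}\ell=\frac{(N+1)(N+2)}{\ell(\ell-1)}\binom{N+\ell}{\ell-2}\le\frac{2(N+1)^2}{\ell(\ell-1)}\binom{N+s+\ell'}{\ell'}.$$
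Each $\sigma'$ arises at most $L_1^2$ times. So the terms $T_\sigma$ considered in (b) have sum
$$\preceq\frac{2C_1L_1^4}{\ell_0(\ell_0-1)}\,bG_a.$$

Now choose three constants in turn, so that each of the following classes contributes at most $\frac\eta3bG_a$:

* by (a), choose $L_1$ for the terms in which $\sigma_1$ or $\sigma_2$ exceeds $L_1$;
* by (b), choose $\ell_0$ for the other terms with $\ell\ge\ell_0$;
* by (a), choose $L_2$ for the terms with $\sigma_i>L_2$ for some $i\le\ell_0$.

Every remaining term has $|\sigma|\le\ell_0L_2$. This proves the claim. ∎

## 5. Negative coefficients lie near two-row shapes

Let $H$ be a graph with vertices $v_1,\dots,v_d$, not necessarily distinct. For $\mathbf a\in\mathbb Z_{\ge0}^d$, form $H(\mathbf a)$ by attaching a pendant path with $a_i$ new vertices at each $v_i$.

**Theorem 5.** Suppose that, for each $\delta\in\{0,1\}^d$, the graph $H(\delta)$ is connected and bipartite and has a matching covering its smaller class. Then there is a $K$ such that $[s_\lambda]X_{H(\mathbf a)}\ge0$ for all $\mathbf a$ and all $\lambda$ with $r(\lambda)\ge K$.

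If $H$ is a single vertex, then each $H(\delta)$ is a star. So **Theorem C is a special case**. The hypothesis also holds when $d=1$ and $H$ is as in Theorem D(2).

*Proof.* We first expand paths in terms of cliques. This is a rooted version of [S95, Prop. 5.3]. An equivalent identity is used in [WW26b].

Let $F_c(z)$ enumerate the proper colourings of a pendant path attached to a vertex of colour $c$, with $z$ marking new vertices. Then $F_c=1+z\sum_{c'\ne c}x_{c'}F_{c'}$. So $W=(1+x_cz)F_c$ is independent of $c$. It satisfies $W=1+WzE'/E$, where $E=\sum e_kz^k$. Hence
$$F_c=\frac{E(z)}{1+x_cz}\sum_aG_az^a.$$
It follows that
$$X_{H(\mathbf a)}=\sum_{\mathbf k\in\mathbb Z_{\ge0}^d}Y_{\mathbf k}\prod_iG_{a_i-k_i}, \tag{8}$$
where $Y_{\mathbf k}\prod k_i!$ is the chromatic symmetric function of $H$ with a clique of $k_i$ new vertices completely joined to each $v_i$.

Fix $\delta\in\{0,1\}^d$. It suffices to treat the part of (8) with $\mathbf k=\delta+2\mathbf u$. Let the classes of $H(\delta)$ have sizes $m+j$ and $m$, and put
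$$b=e_1^je_2^m,\qquad c=2^{-m-j},\qquad M=b\prod_iG_{a_i-\delta_i}.$$
By the matching hypothesis and (S3), the support of $Y_{\mathbf k}$ lies in that of $b\prod e_{2u_i}$. In particular $Y_{\mathbf k}\in V_{j,m+|\mathbf u|}$, and every shape in its support has at most $j+m+d$ columns.

*Large $\mathbf u$.* The Schur coefficients of $Y_{\mathbf k}$ are polynomially bounded in $|\mathbf u|$. To see this, use inclusion–exclusion over the edges of $H$, together with
$$[z^k]\frac{E(z)}{1+x_cz}=\sum_l(-x_c)^le_{k-l}.$$
This writes $Y_{\mathbf k}$ as a signed sum of $2^{|E(H)|}\prod(k_i+1)$ products. Each product has at most $|V(H)|+d$ factors, all power sums or elementary functions.

By the Pieri and Murnaghan–Nakayama rules, the coefficient of $s_\nu$ in such a product is a signed count of chains of bounded length of partitions inside $\nu$. When $\nu$ has boundedly many columns, there are only polynomially many such chains.

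Therefore $Y_{\mathbf k}\succeq-(2+|\mathbf u|)^C\,b\prod e_{2u_i}$ for some constant $C$. By (6),
$$Y_{\mathbf k}\prod_iG_{a_i-k_i}\succeq-(2+|\mathbf u|)^C\,4^{d-|\mathbf u|}M.$$
Choose $U$, independent of $\mathbf a$, so that the terms with $|\mathbf u|>U$ have sum $\succeq-\frac c2M$.

*Small $\mathbf u$.* Put $\varepsilon=c/(2(U+1)^d)$. By Lemma 2, Proposition 4 applies to $Y_\delta-cb$ and to each of the finitely many $Y_{\mathbf k}$ with $0<|\mathbf u|\le U$. Also $be_2^{|\mathbf u|}\prod G_{a_i-k_i}\preceq M$ by (6).

Suppose that $r(\lambda)$ exceeds the finitely many resulting constants. Then the term $\mathbf u=0$ contributes at least $(c-\varepsilon)[s_\lambda]M$. Every other term with $|\mathbf u|\le U$ contributes at least $-\varepsilon[s_\lambda]M$. The total, including the terms with $|\mathbf u|>U$, is nonnegative. ∎

## 6. The coefficients near two-row shapes

A connected bipartite graph whose class sizes differ by $s$ has $\hat X=q^s+q^{-s}$. In particular, a spider with $o$ odd legs has $\hat X=q^{o-1}+q^{1-o}$. A nonempty path has $\hat X=2$ if its order is even, and $\hat X=\chi$ if its order is odd.

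The next lemma extends the three-legged computation in [WW26b].

**Lemma 6.** If $S$ has $d$ legs, exactly two of them odd, and $2h+1$ vertices, then
$$[s_{(h,h,1)}]X_S=2^{d-2}+d-4+\tfrac12(5B-A).$$

*Proof.* By (3) and Pieri's rule,
$$[s_{(h+1,h)}]X_S+[s_{(h,h,1)}]X_S=\sum_v[\chi_0]\hat X_{S-v}.$$
The first term on the left is $1$. On the right, the centre contributes $[\chi_0]\,2^{d-2}\chi^2=2^{d-2}$.

On an even leg of length $a$, a vertex at odd distance from the centre contributes $1$. A vertex at even distance contributes $-2$, except that the leaf contributes $-1$. The total is $1-a/2$.

On an odd leg of length $a$, a vertex at even distance contributes $1$. A vertex at odd distance contributes $4$, except that the leaf contributes $2$. The total is $(5a-1)/2$. Summing gives the formula. ∎

Now let $H$ be connected and bipartite, and attach all $d$ paths at one vertex $v$. We call these paths legs. Let $s$ be the size of the class of $v$ in $H$ minus the size of the other class. Thus $s=1$ for spiders, and $s=0$ in Theorem D(2). Put $N=\sum a_i$ and $t_i=a_i/N$.

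Consider a random walk on parity vectors. It starts at $\mathbf a\bmod 2$, and each step flips one coordinate, choosing coordinate $i$ with probability $t_i$. Let $o_m$ be the number of odd coordinates after $m$ steps. Define
$$\Psi_m=\mathbb E\bigl(q^{o_m-s}+q^{s-o_m}\bigr),\qquad \Phi_k=\sum_{l=0}^k\binom kl2^{-l}\chi^l\,\Psi_{k-l}. \tag{9}$$
For fixed initial parities, the coefficients of $\Phi_k$ are polynomials in $t$. We regard them as functions on the whole probability simplex.

**Lemma 7.** Fix $H,v,d$ and a partition $\rho$ of $k$. Uniformly in $\mathbf a$ and in the partitions $\lambda=(\lambda_1,\lambda_2,\rho)$ of $|V(H(\mathbf a))|$,
$$[s_\lambda]X_{H(\mathbf a)}=\frac{N^k\dim\rho}{k!}\Bigl([\chi_{\lambda_1-\lambda_2}]\Phi_k+O(1/N)\Bigr).$$

*Proof.* Let $\Gamma=H(\mathbf a)$, and use $k+2$ variables. The required number is the coefficient of $x^\lambda$ in $X_\Gamma\prod_{i<j}(1-x_j/x_i)$. Write $y=(x_3,\dots,x_{k+2})$.

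By (3), the part of $X_\Gamma$ of degree $i$ in $y$ has coefficient sum $O(N^i)$, because deleting $i$ vertices leaves boundedly many components. So the factors $1-x_j/x_i$ with $i\le2<j$ can be omitted at a cost of $O(N^{k-1})$. This gives
$$[s_\lambda]X_\Gamma=\sum_{|U|=k}[s_\rho]X_{\Gamma[U]}\cdot[\chi_{\lambda_1-\lambda_2}]\hat X_{\Gamma-U}+O(N^{k-1}),$$
and each summand is bounded.

Discard the last one or two vertices of each nonempty leg, and divide the rest of the leg into consecutive pairs. All but $O(N^{k-1})$ of the sets $U$ consist of one vertex from each of $k$ distinct, mutually nonadjacent pairs. For such $U$ we have $[s_\rho]X_{\Gamma[U]}=\dim\rho$. Moreover, $\Gamma-U$ consists of a graph $H(\mathbf a')$ and $k$ nonempty paths, one beyond each vertex of $U$.

Given the pairs, the $2^k$ choices of $U$ realize each pattern of parities of these $k$ paths exactly once. This is seen by choosing the vertices from the leaves inward. A path of odd order contributes $\chi$, and removing it together with its vertex of $U$ preserves the parity of the leg. A path of even order contributes $2$, and the corresponding removal flips the parity of the leg.

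Up to an error $O(1/N)$ in probability, the legs containing $k$ randomly chosen pairs are independent with distribution $t$. So the average of $\hat X_{\Gamma-U}$ is
$$2^{-k}\sum_l\binom kl\chi^l\,2^{k-l}\,\Psi_{k-l}+O(1/N)=\Phi_k+O(1/N).$$
There are $N^k/k!+O(N^{k-1})$ sets $U$, and the lemma follows. ∎

Suppose that $\Psi_0\in\{2,\chi\}$. Call $(k,i)$ *admissible* if $\chi_i$ occurs in $\chi^k\Psi_0$. For an admissible pair, the term $l=k$ of (9) contributes a strictly positive amount to $[\chi_i]\Phi_k$.

## 7. The inequalities for at most five legs

**Proposition 8.** Let $s=1$ and $d\le5$, and let $(k,i)$ be admissible. Then $[\chi_i]\Phi_k>0$ in each of the following cases:

1. $o_0\le1$;
2. $o_0=2$, the two initially odd coordinates have total probability $\beta\ge1/6$, and $(k,i)\ne(1,0)$.

*Proof.* By adding even coordinates of probability $0$, we may assume that $d=5$.

The probability that the walk is in a given state at time $m$ is $m!\,[z^m]$ of a product. This product has a factor $\sinh t_iz$ for each changed coordinate and a factor $\cosh t_iz$ for each unchanged one. The identity $\cosh x\cosh y-\sinh x\sinh y=\cosh(x-y)$ gives the following principle, for any number of coordinates.

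> **(P)** If two initially even coordinates are odd in a state, then making both of them even gives a state that is at least as likely.

Write $p_m(o)=\Pr(o_m=o)$, omitting $m$ when it is fixed. Put $c_l=c_l(\Psi)=[\chi_0]\chi^l\Psi$. Then $[\chi_1]\chi^l\Psi=c_{l+1}$.

The parity of $o_m$ is determined by $m$. When $o_m$ is odd,
$$\begin{aligned}
\Psi&=(2p(1)-p(3))\chi_0+(p(3)-p(5))\chi_2+p(5)\chi_4,\\
\chi\Psi&=(2p(1)-p(5))\chi_1+p(3)\chi_3+p(5)\chi_5,\\
c_0&=3p(1)+p(5)-1,\qquad c_2=2p(1)-p(5),\qquad c_4=1+3p(1)-3p(5).
\end{aligned}$$
When $o_m$ is even, put $p=p(4)$. Then
$$\begin{aligned}
\Psi&=(1-2p)\chi_1+p\chi_3,\qquad \chi\Psi=(1-2p)\chi_0+(1-p)\chi_2+p\chi_4,\\
c_1&=1-2p,\qquad c_3=2-3p,\qquad c_5=5-6p.
\end{aligned}$$
Below, bounds on $c_0,c_2,c_4$ refer to odd $o_m$, and bounds on $c_1,c_3,c_5$ refer to even $o_m$.

**Case 1.** Choose four initially even coordinates. Let $P_{u,e}$ be the probability that $u$ of them are odd and the fifth coordinate has parity $e$. By (P) and double counting,
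$$6P_{4,e}\le P_{2,e}\le6P_{0,e},\qquad P_{3,e}\le P_{1,e}.$$
Hence $6p(5)\le p(3)\le6p(1)$ and $p(4)\le p(2)$. Thus $p(1)\ge1/8$ when $o_m$ is odd, and $p(4)\le1/2$. It follows that
$$c_0\ge-\tfrac58,\qquad c_1\ge0,\qquad c_2\ge\tfrac18,\qquad c_3\ge\tfrac12.$$

The only possible negative contribution to (9) is therefore $c_0(\Psi_k)$. It requires $i=0$, odd $o_k$, and $k\ge2$. We show that the other terms contribute more than $5/8$.

* If $k=2$ or $3$, then $o_0=3-k$, so $o_{k-1}\le2$. The term $l=1$ equals $k/2\ge1$.
* If $k=4$, then $\Psi_0=2$. The terms $l=2,3,4$ sum to at least $\frac3{16}+\frac14+\frac14>\frac58$.
* If $k\ge5$, the terms $l=2,3$ sum to at least $\frac{10}{32}+\frac{10}{16}>\frac58$.

**Case 2.** Let the three initially even coordinates have probabilities $t_1,t_2,t_3$, with sum $\alpha=1-\beta\le5/6$. Let $E_2,E_3$ be their second and third elementary symmetric polynomials. By (P), $p(3)\ge3p(5)$, so $p(5)\le1/4$.

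We claim that $p_m(4)\le5/9$ for all even $m$. We have $p_0(4)=0$ and
$$p_2(4)=2E_2\le\tfrac23\alpha^2\le\tfrac{25}{54}.$$
For $m\ge4$, condition on the number $u$ of steps spent on the first three coordinates, and apply (P) to the walk on these coordinates.

* If $u$ is even, then $o_m=4$ requires two of the three to be odd. This has probability at most $3/4$, and probability $0$ if $u=0$.
* If $u$ is odd, then all three must be odd. This has probability at most $1/4$.

Thus
$$p_m(4)\le\tfrac12+\tfrac14(\alpha-\beta)^m-\tfrac34\beta^m.$$
This is at most $\frac12$ if $\beta\ge\alpha$. Otherwise it is at most $\frac12+\frac14(\frac23)^4<\frac59$. The claim follows.

Consequently
$$c_0\ge-1,\quad c_1\ge-\tfrac19,\quad c_2\ge-\tfrac14,\quad c_3\ge\tfrac13,\quad c_4\ge\tfrac14,\quad c_5\ge\tfrac53.$$
Together with the displayed expansions, these bounds show that $[\chi_i]\chi^l\Psi_m\ge0$ unless $i\le1$ and $i+l\le2$. This settles $i\ge2$.

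*Let $i=1$, so that $k$ is even.* For $k=0$ the coefficient is $1$. For $k=2$ it is at least $-\frac19-\frac14+\frac12>0$. For $k\ge4$ it is at least
$$-\frac19-\frac k8+\frac1{12}\binom k2+\frac1{32}\binom k3\ \ge\ -\frac19+\frac18>0.$$

*Let $i=0$, so that $k$ is odd.* For $k\ge7$ the coefficient is at least
$$-1-\frac k{18}-\frac1{16}\binom k2+\frac1{24}\binom k3+\frac1{64}\binom k4+\frac5{96}\binom k5.$$
This equals $229/576$ at $k=7$, and its quotient by $\binom k2$ increases with $k$.

For $k=3$ and $k=5$ we use
$$p_1(1)=\beta,\qquad p_3(1)=\beta^3+3\beta(\alpha^2-2E_2)+6\alpha t't'',\qquad p_3(5)=6E_3,$$
where $t',t''$ are the probabilities of the two initially odd coordinates.

Let $k=5$. We have $c_2(\Psi_3)\ge2\beta\alpha^2-\frac29\alpha^3\ge0$ and $c_3(\Psi_2)\ge\frac{11}{18}$. Also $c_4(\Psi_1)=1+3\beta\ge\frac32$ and $c_5(\Psi_0)=5$. Hence
$$[\chi_0]\Phi_5\ge-1-\frac5{18}+0+\frac{55}{72}+\frac{15}{32}+\frac5{32}=\frac19.$$

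Let $k=3$. The four terms of (9) contribute $3p_3(1)+p_3(5)-1$, $\frac32(1-4E_2)$, $\frac32\beta$ and $\frac14$. So
$$[\chi_0]\Phi_3=\tfrac34+\tfrac32\beta+3\beta^3+9\beta\alpha^2+18\alpha t't''-(6+18\beta)E_2+6E_3. \tag{10}$$
Apply Schur's inequality $9E_3\ge4\alpha E_2-\alpha^3$, and then $E_2\le\alpha^2/3$. This shows that the last two terms sum to at least $-(2+6\beta)\alpha^2+\frac29\alpha^3$. Since $\beta\ge1/6$,
$$[\chi_0]\Phi_3\ge1-\alpha^2\,\frac{16-25\beta}9\ge1-\frac{25}{36}\cdot\frac{71}{54}>0.\qquad∎$$

## 8. Proofs of Theorems A, B and D

**A common reduction.** Let $\Gamma=H(\mathbf a)$ be a spider with at most two odd legs, or a graph as in Theorem D(2). Let $n$ be its order. Then $\Psi_0=2$ if $n$ is even, and $\Psi_0=\chi$ if $n$ is odd.

The graph has a matching that misses at most one vertex. By (S3), every $\lambda$ in the support of $X_\Gamma$ has $\lambda_1\le\lceil n/2\rceil$. Equivalently, the pair $(r(\lambda),\lambda_1-\lambda_2)$ is admissible.

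By Theorem 5, only finitely many admissible pairs, and finitely many tails $\rho$, can give a negative coefficient. Fix the parities of the legs, and let $T$ be a compact set of probability vectors. Lemma 7 and the continuity of $\Phi_k$ in $t$ give the following statement.

> **(R)** If $N$ is sufficiently large and $t$ is sufficiently close to $T$, then $[s_\lambda]X_\Gamma\ge0$ for every $\lambda$ such that $[\chi_{\lambda_1-\lambda_2}]\Phi_{r(\lambda)}>0$ throughout $T$.

**Proof of Theorem A.** A spider with $o\ge3$ odd legs has $\hat X=\chi_{o-1}-\chi_{o-3}$, so it is not Schur positive. Together with Lemma 6, this shows that $(\ast)$ is necessary.

Conversely, let $d\le5$ and assume $(\ast)$. There are finitely many parity patterns, so we may fix one. If at most one leg is odd, apply (R) and Proposition 8(1), with $T$ the whole simplex.

If two legs are odd, then $A\le5B+18$, so $\beta=B/N\ge\frac16-\frac3N$. Apply (R) and Proposition 8(2), with $T=\{\beta\ge1/6\}$. For large $N$ this covers every shape except $(h,h,1)$. That coefficient is nonnegative by Lemma 6 and $(\ast)$. ∎

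**Proof of Theorem B.** The derivation of (10) holds for any number of initially even coordinates, since $o_m\le5$ for $m\le3$. Here $E_2,E_3$ are taken in the probabilities of all these coordinates. For $d\ge6$, consider
$$S(10m,\,10m,\,10m,\,10m,\,8m+1,\,1,\,2,\dots,2),$$
with $d-6$ legs of length $2$. It satisfies $(\ast)$, because $A=40m+2d-12$ and $5B=40m+10$.

As $m\to\infty$, we have $\beta\to\frac16$, $t't''\to0$, $E_2\to\frac{25}{96}$ and $E_3\to\frac{125}{3456}$. So (10) tends to
$$1+\frac1{72}+\frac{25}{24}-\frac{75}{32}+\frac{125}{576}=-\frac{41}{576}.$$
Write $2h+1$ for the order of the spider. By Lemma 7, the coefficient of $s_{(h-1,h-1,3)}$ is negative for all large $m$.

For the second statement, take $d$ legs of length $2m$. With probability $1-O(1/d)$, the first seven steps of the walk flip distinct coordinates. So, as $d\to\infty$,
$$2^7\Phi_7\to q^{-1}(3q+q^{-1})^7+q\,(3q^{-1}+q)^7.$$
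The limit has constant term $5670$, and its coefficient of $q^2$ is $5103+945=6048$. Its coefficient of $\chi_0$ is therefore $-378$. For each sufficiently large $d$, Lemma 7 gives a negative Schur coefficient for all large $m$. ∎

**Proof of Theorem D.** Let $T$ consist of the single point $(1,0,\dots,0)$. In part 2, and in part 1 when at most one of $a_2,\dots,a_d$ is odd, the walk at this point always has $|o_m-s|\le1$. Hence every $\Psi_m$ is $2$ or $\chi$. It follows that $[\chi_i]\Phi_k>0$ for all admissible $(k,i)$.

Now (R) proves part 2. It also proves sufficiency in part 1, because a large $C_d$ forces $N$ to be large and $t$ to be close to $T$.

Conversely, suppose that at least two of $a_2,\dots,a_d$ are odd. Then either the spider has at least three odd legs, or it has exactly two and $a_1$ is even. In the latter case $A\ge a_1\ge C_dB$. For large $C_d$, condition $(\ast)$ fails in both cases. ∎
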